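\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\GRic}{\operatorname{GRic}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tW}{\widetilde W}
\newcommand{\tw}{\tilde w}

\title{The geometry of null heterotic backgrounds\\ with more than four supersymmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Killing spinor equations and the Bianchi identity of heterotic supergravity, with any compact gauge group, whenever five Killing spinors are annihilated by the same null vector. On a dense open set, every solution is locally a chiral null model over one of four explicit geometries. These are flat space, the nine-dimensional Heisenberg group, a Melvin deformation of $\R^8$ which includes its abelian T-dual, and the $SU(2)$ T-dual of $\R^8$. The last family preserves exactly five supersymmetries. In each case the field equations reduce to a linear system. We deduce that all parallel spinors of a null background with more than four supersymmetries are Killing, unless the connection with torsion is flat. We also show that the numbers of supersymmetries which occur are exactly $0,1,2,3,4,5,6,8,10,12,14$ and $16$.
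\end{abstract}

\section{Introduction}

The gravitino Killing spinor equation of heterotic supergravity states that a spinor is parallel for the metric connection $\hat\nabla$ whose torsion is the flux $H$. Gran, Lohrmann and Papadopoulos \cite{glp} used this to sort the supersymmetric backgrounds by the stability subgroup of their spinors. They assumed that the number $N$ of Killing spinors equals the number $L$ of parallel ones. They found a timelike class, with compact stability subgroups, and a null class, with stability subgroups $K\ltimes\R^8$. In each case they listed the differential conditions that the associated $G$-structure must obey.

The assumption $N=L$ was removed by Gran, Papadopoulos, Roest and Sloane \cite{gprs}, and the gaugino equation was included in \cite{gpr}. The authors of \cite{gprs} added the groups $SU(2)\ltimes\R^8$ and $U(1)\ltimes\R^8$, with $L=5$ and $L=6$, and found that the Killing spinor equations allow every $N\leq L\leq 8$. They also showed that, if $dH=0$ and the field equations hold, a null background with $N<L$ has holonomy strictly smaller than the stability subgroup. The backgrounds with flat $\hat\nabla$ were classified in \cite{fky}, those with $N=L=8$ in \cite{half}, and the timelike ones with $dH=0$ in \cite{compact}. Null backgrounds with $N=5,6,7$ are still described by differential conditions on an unknown $G$-structure \cite{gp,review}. To our knowledge these conditions have not been integrated, and it has not been determined which of these types survive the Bianchi identity.

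In this paper we shall integrate them completely. We work with the two-derivative theory, for which $dH=-(F\wedge F)$; this includes the case $dH=0$ of \cite{glp}. A \emph{configuration} is a set of fields which obeys this Bianchi identity, and a \emph{background} is a configuration which also obeys the field equations. Spacetime is connected and simply connected. The main result is the following.

\medskip\noindent
{\bf (A)} \emph{Suppose that a configuration has five linearly independent Killing spinors annihilated by one null vector field $X$. Then every point of a dense open set has a neighbourhood on which, up to diffeomorphisms and gauge transformations, $X=\partial_u$ and}
\begin{equation}\label{fields}
\begin{aligned}
ds^2&=2h^{-1}\sigma\,(du+n)+\gamma, & A&=A_0+\chi\,\sigma,\\
B&=B_0+\sigma\wedge\big(h^{-1}(du+n)+(\chi,A_0)\big),\qquad & e^{2\Phi}&=|h|^{-1}e^{2\Phi_0}.
\end{aligned}
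\end{equation}
\emph{Here $(\sigma,\gamma,B_0,A_0,\Phi_0)$ is one of the four entries of table 1. The function $h\neq0$, the one-form $n$ and the Lie algebra valued function $\chi$ live on the space of orbits of $X$. Conversely, for any $h,n,\chi$ the fields \eqref{fields} have the Killing spinors listed in the table, and their field equations are equivalent to the linear system \eqref{linear}.}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|l|c|c|}\hline
Family & $K$ & $\sigma$ & $(\gamma,B_0,A_0,\Phi_0)$ & $N_X$ & $N$\\ \hline
I & $\{1\}$ & $dv$ & flat $\R^8$ & 8 & $\geq8$\\
II & $U(1)$ & $dv-\frac12(Tx)\cdot dx$ & flat $\R^8$ & 6 & $\geq6$\\
III & $U(1)$ & $dv$ & Melvin geometry \eqref{III} & 6 & 6\\
IV & $SU(2)$ & $dv$ & $SU(2)$ T-dual of $\R^8$ \eqref{IV} & 5 & 5\\ \hline
\end{tabular}
\caption{$T$ is a constant orthogonal complex structure on $\R^8$, and $N_X$ is the number of Killing spinors annihilated by $X$. The orientation is that for which $K$ fixes spinors of positive chirality.}
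\end{table}

The bound of five is sharp. The product of $\R^{1,1}$ with two arbitrary hyper-K\"ahler four-manifolds already has four such spinors, so no finite list exists below it. We shall draw two consequences.

\medskip\noindent
{\bf (B)} \emph{A null configuration with $N\geq5$ has $N=L$, unless $L=16$. In particular, the types $(L,N)=(6,5),(8,5),(8,6),(8,7)$ with non-compact stability subgroup in the list of \cite{gprs} are empty.}

\medskip\noindent
{\bf (C)} \emph{There is a background with exactly $N$ supersymmetries if and only if}
\begin{equation}\label{spectrum}
N\in\{0,1,2,3,4,5,6,8,10,12,14,16\}.
\end{equation}

The geometries in table 1 come from known constructions, and what we claim as new is that there are no others. Fields of the form \eqref{fields} with $\sigma=dv$ are the chiral null models of Horowitz and Tseytlin \cite{ht}, and family I with $dH=0$ appears in \cite{half}. Family III is built on the Melvin solution \cite{melvin}. Family IV is built on a non-abelian T-dual \cite{natd}, and its five supersymmetries agree with the rule that the dual keeps the invariant spinors \cite{klmo}. For $dH=0$, the timelike part of (C) is due to \cite{fky,compact}.

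The method is to write the Killing spinor equations in generalised geometry \cite{csw,gf1,cmtw}, divide out the null symmetry, and lift the problem to a principal $K$-bundle. Such lifts are used in \cite{ps}, and in the theory of dressing cosets \cite{ks,sv}. We shall show that five spinors force the lifted frame to close on one fixed Lie algebra. It then remains only to classify the actions of this algebra.

The remaining sections are arranged as follows. Section two fixes the equations, and section three reduces them along $X$. Section four derives the Lie algebra. Sections five to seven find the four families. Section eight proves the converse part of (A), as well as (B) and (C). Section nine contains the conclusions, and appendix A proves two facts of linear algebra.

\section{Fields and spinors}

\subsection{Field and Killing spinor equations}

Let $\fa$ be the gauge algebra. It carries a positive definite invariant inner product $(\cdot,\cdot)$, into which $\alpha'$ is absorbed. The field equations follow from the Lagrangian
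\begin{equation}
e^{-2\Phi}\Big(R+4\,\partial_A\Phi\,\partial^A\Phi-\tfrac1{12}H_{ABC}H^{ABC}-\tfrac12(F_{AB},F^{AB})\Big),
\end{equation}
where locally $H=dB-(A\wedge dA)-\frac13(A\wedge[A\wedge A])$. With the spinor conventions of \cite{glp}, the Killing spinor equations are
\begin{equation}\label{kse}
\hat\nabla\epsilon=0,\qquad F_{AB}\Gamma^{AB}\epsilon=0,\qquad
{\cal A}\epsilon\equiv\big(\Gamma^A\partial_A\Phi-\tfrac1{12}H_{ABC}\Gamma^{ABC}\big)\epsilon=0,
\end{equation}
with $\hat\nabla=\nabla+\frac12H$. We call a spinor \emph{parallel} if it solves the first two. The positive chirality parallel spinors form a space ${\cal P}$ of dimension $L$. A space of spinors is \emph{null} if one null vector annihilates all its elements, and a configuration is null if its space of Killing spinors is.

We use the list of stability subgroups in \cite{gprs}. If $L\geq5$, then either ${\cal P}$ is null and $L=5,6,8$, or ${\cal P}$ consists of the eight $SU(2)$-invariant spinors of $Spin(9,1)$, or $L=16$.

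\subsection{Generalised frames}\label{frames}

For a manifold $M$ let $\E(M)=TM\oplus\fa\oplus T^*M$, and let $\pi$ be the projection onto $TM$. For $e=Y+s+\alpha$ and $e'=Y'+s'+\alpha'$ define
\begin{equation}
\begin{aligned}
\ip{e}{e'}&=\tfrac12\big(\alpha(Y')+\alpha'(Y)\big)-(s,s'),\\
[e,e']&=[Y,Y']+\big(Ys'-Y's+[s,s']\big)+\big({\cal L}_Y\alpha'-i_{Y'}d\alpha-2(ds,s')\big).
\end{aligned}
\end{equation}
This is a Courant algebroid. The operator $[e,\cdot]$ is a derivation of the bracket and of the pairing, and $[e,e']+[e',e]=2d\ip{e}{e'}$. For sections with constant pairings, $f_{123}=\ip{[e_1,e_2]}{e_3}$ is therefore totally skew. The Jacobi identity can be written as
\begin{multline}\label{jacobi}
\pi e_1(f_{234})-\pi e_2(f_{134})+\pi e_3(f_{124})-\pi e_4(f_{123})\\
=\ip{[e_1,e_2]}{[e_3,e_4]}-\ip{[e_1,e_3]}{[e_2,e_4]}+\ip{[e_1,e_4]}{[e_2,e_3]}.
\end{multline}
Gauge transformations act as the flows of $[s,\cdot]$. A two-form $\beta$ acts by $e\mapsto e+i_{\pi e}\beta$. This changes the bracket by $i_{\pi e'}i_{\pi e}d\beta$, so it is an automorphism when $d\beta=0$.

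We shall also need reduction \cite{bcg}. Suppose that sections $\xi_a$ span a Lie algebra, that $\ip{\xi_a}{\xi_b}=0$, and that the $\pi\xi_a$ are pointwise independent. Let ${\cal S}$ be a slice transverse to their orbits. Then the invariant sections of $\xi^\perp/\xi$ form $\E({\cal S})$. To find the image of a section, one adds multiples of the $\xi_a$ until its vector part is tangent to ${\cal S}$, and restricts.

Locally, the supergravity fields are equivalent to the density $\mu=e^{-2\Phi}{\rm vol}_g$ together with the subbundle
\begin{equation}\label{Vplus}
V_+=\{Y+A(Y)+C(Y,\cdot)\},\qquad C=g+B+(A\otimes A).
\end{equation}
The map $\pi$ identifies $V_+$ isometrically with $TM$. The complement $V_-=V_+^\perp$ is spanned by the elements $Y+A(Y)+(C-2g)(Y,\cdot)$ and $s+2(s,A)$. For $w\in V_-$ and $e\in V_+$ put $D_we=[w,e]_+$. Then $D_w=\hat\nabla_Y$ for elements of the first kind, while elements of the second kind act by the two-form $-(s,F)$. So a spinor is parallel if and only if $D_w\epsilon=0$ for all $w$ \cite{gf1,cmtw}.

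Let $e_A$ be an orthonormal frame of $V_+$, and let $\dv e$ be the divergence of $\pi e$ with respect to $\mu$. One has $f_{ABC}=-3\Omega_{[A,BC]}+\frac12H_{ABC}$, where $\Omega$ is the Levi-Civita connection. Expanding $\Gamma^A\hat\nabla_A-{\cal A}$ then shows that a parallel spinor with constant components is Killing if and only if
\begin{equation}\label{dil10}
\big(\dv e_A\,\Gamma^A-\tfrac16f_{ABC}\Gamma^{ABC}\big)\epsilon=0.
\end{equation}

\subsection{Integrability conditions}\label{integ}

For $e\in V_+$ and $w\in V_-$, the generalised Ricci tensor is \cite{sv}
\begin{equation}\label{gric}
\GRic(e,w)=\dv D_we-\pi w(\dv e)-{\rm Tr}_{V_+}\big(e'\mapsto D_{[e',w]_-}e\big).
\end{equation}
We use three known facts \cite{csw,gf1,cmtw,gf2,sv}.
\begin{enumerate}
\item[(i)] The field equations consist of $\GRic=0$ and the dilaton equation.
\item[(ii)] If $\epsilon$ is parallel, then $D_w({\cal A}\epsilon)$ is a fixed non-zero multiple of $\GRic(e_A,w)\Gamma^A\epsilon$.
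\item[(iii)] A configuration with a Killing spinor obeys the dilaton equation.
\end{enumerate}

\section{Reduction along the null vector}

\subsection{Supersymmetry conditions}

In sections three to seven we consider a null space of Killing spinors of dimension at least five. Their currents are constant multiples of one vector field $X$. Let $e_+\in V_+$ correspond to $X$. Complete it to a light-cone frame $(e_+,e_-,e_i)$, $i=1,\dots,8$, in which the Killing spinors are constant. They obey $\Gamma^-\epsilon=0$, and we regard them as positive chirality spinors of $Spin(8)$.

Since $e_+$ is a bilinear of parallel spinors, $D_we_+=0$. So $[e_+,\cdot]$ preserves $V_\pm$. The part of \eqref{dil10} proportional to $\Gamma^+$ gives
\begin{equation}
\big(\dv e_+-\tfrac12f_{+ij}\Gamma^{ij}\big)\epsilon=0.
\end{equation}
The matrices $\Gamma^{ij}$ are skew, so the two terms vanish separately. Hence $e_+$ also preserves $\mu$ and the Killing spinors, and the frame can be chosen invariant.

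Take a coordinate $u$ with $X=\partial_u$. A gauge transformation removes the $\fa$ component of $e_+$. Its one-form component $\alpha$ then obeys $\alpha(X)=0$. It is removed by the two-form $d\alpha'$, where ${\cal L}_X\alpha'=-\alpha$ and $\alpha'(X)=0$. Thus we may assume that $e_+=\partial_u$.

Let $Q$ be the nine-dimensional local space of orbits of $X$, and write $\mu=du\wedge\mu_Q$. The $e_i$ descend to an orthonormal frame of a positive definite subbundle $V\subset\E(Q)$, and $V_-$ descends isomorphically to $W=V^\perp$. The map $\pi$ is injective on $V$. Moreover $\pi W=TQ$, because the annihilator of $\pi W$ is $V\cap T^*Q=0$. In an invariant frame $f_{+AB}=0$, and the Killing spinor equations become
\begin{align}
\ip{[w,e_i]}{e_j}\,\Gamma^{ij}\epsilon&=0\qquad\text{for all } w\in W,\label{R1}\\
\big(\dv e_i\,\Gamma^i-\tfrac16f_{ijk}\Gamma^{ijk}\big)\epsilon&=0.\label{R2}
\end{align}
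These involve only $V$ and $\mu_Q$. We keep the notation $D_we=[w,e]_V$ on $Q$.

\subsection{The spacetime fields}\label{rebuild}

Conversely, take any $(V,\mu_Q)$ for which \eqref{R1} and \eqref{R2} hold. The bundle $V_+$ is spanned by $\partial_u$, by $V$, and by
\begin{equation}\label{eminus}
e_-=2du+y-\tfrac12\ip{y}{y}\,\partial_u,
\end{equation}
where $y$ is a section of $W$. The only condition on $y$ is $\pi y\notin\pi V$.

To make the fields explicit, let $\sigma$ be a one-form with kernel $\pi V$, and write
\begin{equation}\label{Vdata}
\begin{gathered}
V=\{Y+A_0(Y)+C_0(Y,\cdot)\ :\ \sigma(Y)=0\},\\
C_0=\gamma+B_0+(A_0\otimes A_0),\qquad \mu_Q=e^{-2\Phi_0}\sigma\wedge{\rm vol}_\gamma.
\end{gathered}
\end{equation}
The bundle \eqref{Vplus} contains $\partial_u$ and $V$ precisely when $A=A_0+\chi\sigma$ and $C=C_0+\sigma\otimes\vartheta$ for some $\chi$ and some one-form $\vartheta$. The metric is non-degenerate when $\vartheta(\partial_u)\neq0$. Setting
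\begin{equation}
\vartheta=2h^{-1}(du+n)+2(\chi,A_0)+(\chi,\chi)\,\sigma
\end{equation}
gives \eqref{fields}. So $(h,n,\chi)$ and $y$ are two descriptions of the same data, and $h=\sigma(\pi y)$.

\subsection{Field equations}

By (ii), the covector $\GRic(\cdot,w)$ annihilates a Killing spinor, so it is proportional to the current of that spinor. In view of (i) and (iii), only the equation $\GRic(e_-,\cdot)=0$ remains.

The bundle $V_-$ consists of the elements $\check w=w-\ip{w}{y}\partial_u$ with $w\in W$. Put $\nabla_iw=[e_i,w]_W$, which is a metric connection on $W$ along $V$. Pairing $[\check w,e_-]$ with the frame gives
\begin{equation}\label{Deminus}
D_{\check w}e_-=-\ip{w}{\nabla_iy}\,e_i.
\end{equation}
The trace in \eqref{gric} is then $-\ip{\nabla_iw}{\nabla_iy}$. It cancels the derivative of $w$ in $\dv D_{\check w}e_-$, and the field equations reduce to
\begin{equation}\label{linear}
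\nabla_i\nabla_iy+(\dv e_i)\,\nabla_iy+\big(2\,d\dv y\big)_W=0.
\end{equation}
This is linear in $y$.

For example, suppose that $\sigma=dv$, that $A=0$, and that $\gamma,B_0,\Phi_0$ are $v$-independent fields on an eight-manifold. Write $n=n_vdv+n_\perp$. Let $\Delta=e^{2\Phi_0}\check\nabla^ie^{-2\Phi_0}\check\nabla_i$, where $\check\nabla$ is the connection of $\gamma$ with torsion $-dB_0$. Then \eqref{linear} takes the chiral null model form
\begin{equation}
\Delta h=0,\qquad \Delta n_\perp+d_\perp\delta=0,\qquad \Delta n_v+\partial_v\delta=0,\qquad \delta\equiv\partial_vh-\dv n_\perp.
\end{equation}

\section{Holonomy and a Lie algebra}

\subsection{The holonomy of $D$}\label{hol}

Let $\ell$ be the dimension of the space of germs, at a point of $Q$, of $D$-parallel positive chirality spinors of $V$. Then $5\leq\ell\leq8$. At nearby points $\ell$ can only be larger, so it is locally constant on a dense open set. From now on we work near a point of this set, in a frame in which these $\ell$ spinors are constant.

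Their stability subgroup is $K=Spin(8-\ell)$, and $D$ takes values in its Lie algebra $\fk$. The value $\ell=7$ does not occur, since $K$ would be trivial and there would be eight parallel spinors. By triality, $K$ acts on $\R^8$ through its spinor representation. For $\ell=6$, it is the $U(1)$ generated by one complex structure $T$. For $\ell=5$, it is the $SU(2)$ generated by three complex structures with $T_1T_2=T_3$. We write $m=\dim K$ and
\begin{equation}
[T_a,T_b]=2\varepsilon_{abc}T_c,\qquad \omega_a(Y,Y')=(T_aY)\cdot Y',
\end{equation}
with $\varepsilon_{abc}=0$ for $U(1)$. In both cases $K$ contains an element which acts as $-1$ on $\R^8$. We assume that $m>0$ until the end of section \ref{algebra}.

Let $P\to Q$ be a local principal $K$-bundle such that $\E(Q)$ is the reduction of $\E(P)$ by sections $\xi_a$ which generate the action. Give $P$ the product of $\mu_Q$ with the Haar measure. To analyse a given configuration, we take $P=Q\times K$ and let $\xi_a$ be the left-invariant vector fields.

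Lift the $e_i$ to invariant sections of $\xi^\perp$, and rotate these by the $K$-valued fibre coordinate. This gives orthonormal sections $E_i$ of $\xi^\perp$ with
\begin{equation}
[\xi_a,E_i]=\omega_{a\,ij}E_j.
\end{equation}
They can still be shifted by $\phi_{ai}\xi_a$, where $\phi$ is any equivariant function.

Under such a shift, $f_{ijk}=\ip{[E_i,E_j]}{E_k}$ and the divergences change by
\begin{equation}\label{shift}
\delta f=\phi_a\wedge\omega_a,\qquad \delta(\dv E_i)=\xi_a(\phi_{ai})=\omega_{a\,ij}\phi_{aj}.
\end{equation}
The last equality is the trace of the equivariance condition. Under a $K$-valued rotation $O$ of a frame, the inhomogeneous terms have the same form, with $\phi_{ai}T_a=O^{-1}dO(\pi E_i)$. In either case the operator in \eqref{R2} changes by
\begin{equation}
-\tfrac12\,\phi_{ai}\Gamma^i\,\omega_{a\,jk}\Gamma^{jk},
\end{equation}
which annihilates the $K$-invariant spinors. Hence \eqref{R2} holds on $Q$ if and only if it holds on $P$ for the $E_i$.

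Since $D$ takes values in $\fk$, each section $w$ of $W$ has a unique invariant lift $\tw\in\xi^\perp$ with
\begin{equation}\label{horiz}
\ip{[\tw,E_i]}{E_j}=0.
\end{equation}
It is not affected by shifts of the $E_i$. The lifts span a subbundle $\tW$. The vector fields $\pi\tw$ are the horizontal lifts for $D$, so a parallel spinor is an equivariant function on $P$ which they annihilate. We shall use the following form of the holonomy principle.

\medskip\noindent
{\bf (H)} \emph{No $K$-invariant open subset of $P$ carries a $K$-invariant foliation of positive codimension with leaves tangent to $\pi\tW$. An equivariant function annihilated by $\pi\tW$ is constant, and its value is $K$-invariant.}
\medskip

To see this, suppose that there is such a foliation. Its leaves submerse onto $Q$, because $\pi W=TQ$. So $\fk$ acts transitively on the local space of leaves, and the isotropy algebra $\fk'$ of a leaf is a proper subalgebra. A local section of $P$ inside that leaf defines a frame in which $D$ takes values in $\fk'$. But $\fk'$ fixes more than $\ell$ spinors, which contradicts the local constancy of $\ell$. For the second statement, apply the first to the level sets of the function on the open set where its rank is maximal. This rank must be zero.

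\subsection{The algebra of the frame}\label{algebra}

The section $[\tw,E_i]$ is orthogonal to the $E_j$ and to the $\xi_a$. It therefore equals $S_{ai}\xi_a$ modulo $\tW$, for some functions $S_{ai}$. The section $[E_j,E_k]$ is orthogonal to $\tW$ by \eqref{horiz}, and
\begin{equation}\label{EExi}
\ip{[E_j,E_k]}{\xi_a}=\ip{[\xi_a,E_j]}{E_k}=\omega_{a\,jk}.
\end{equation}
The identity \eqref{jacobi} for $(\tw,E_i,E_j,E_k)$ now gives
\begin{equation}\label{wf}
\pi\tw(f)=S_a\wedge\omega_a.
\end{equation}
So the class of $f$ in $\Lambda^3/(\Lambda^1\wedge\fk)$ is annihilated by $\pi\tW$. By (H) it is $K$-invariant. It vanishes, because $-1\in K$ reverses the sign of a three-form.

The map $\phi\mapsto\phi_a\wedge\omega_a$ is injective, see appendix A. There is thus a unique shift \eqref{shift} which sets $f=0$. Equation \eqref{R2}, applied to a single Killing spinor, then gives $\dv E_i=0$, and \eqref{wf} gives $S=0$. We have arrived at
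\begin{equation}\label{gauge}
f_{ijk}=0,\qquad \dv E_i=0,\qquad [E_i,\tW]\subset\tW.
\end{equation}
In particular, \emph{all $\ell$ parallel spinors are Killing}.

Next consider the sections $e$ of $\tW^\perp$ for which $[e,\cdot]$ preserves $\tW$. They are closed under the bracket, and they include $\xi_a$ and $E_i$. For any two of them,
\begin{equation}
\pi\tw\ip{e}{e'}=-\ip{[e,\tw]}{e'}-\ip{e}{[e',\tw]}=0.
\end{equation}
Every iterated bracket of the $\xi_a$ and $E_i$ lies in a finite-dimensional representation of $K$. By (H), all pairings between such brackets are constant. Define
\begin{equation}
\rho_a=\tfrac18\,\omega_{a\,ij}[E_i,E_j].
\end{equation}
Then $\ip{\rho_a}{\xi_b}=\delta_{ab}$ and $\ip{\rho_a}{E_i}=0$. So $(\xi_a,E_i,\rho_a)$ is a frame of $\tW^\perp$ with a constant invertible Gram matrix. It follows that its real span is a Lie algebra $\fg$.

To find the brackets, put $\rho'_a=\rho_a-\frac12\ip{\rho_a}{\rho_b}\xi_b$, so that $\ip{\rho'_a}{\rho'_b}=0$. By \eqref{EExi} and \eqref{gauge},
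\begin{equation}
[E_i,E_j]=\omega_{a\,ij}\,\rho'_a+U_{a\,ij}\,\xi_a,
\end{equation}
where $U\in\fk\otimes\Lambda^2$ is constant and $K$-invariant. The identity \eqref{jacobi} for four of the $E_i$ reads $\omega_a\wedge U_a=0$. By appendix A this implies that $U=0$, and hence that $\rho'_a=\rho_a$.

The bracket $[\rho_a,E_i]$ is odd under $-1\in K$, so it is a combination of the $E_j$. It vanishes, because its coefficients are $\ip{\rho_a}{[E_i,E_j]}=0$. The $\rho_a$ then commute with each other too, as they are brackets of the $E_i$.

To summarize, the non-vanishing brackets and pairings of $\fg$ are
\begin{equation}\label{g}
\begin{gathered}
{}[\xi_a,\xi_b]=2\varepsilon_{abc}\xi_c,\qquad [\xi_a,E_i]=\omega_{a\,ij}E_j,\qquad [\xi_a,\rho_b]=2\varepsilon_{abc}\rho_c,\\
[E_i,E_j]=\omega_{a\,ij}\rho_a,\qquad \ip{E_i}{E_j}=\delta_{ij},\qquad \ip{\xi_a}{\rho_b}=\delta_{ab},
\end{gathered}
\end{equation}
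and $\fg$ preserves the density of $P$. This is the double extension of $\R^8$ by $\fk$ in the sense of \cite{mr}. We denote by $\fn$ the nilpotent ideal spanned by $E_i$ and $\rho_a$.

\subsection{Local coordinates}\label{coords}

We first show that \emph{$\fn$ acts locally freely on a dense open subset of $P$}. Suppose that $e=e^iE_i+\zeta_a\rho_a$ has $\pi e=0$ at a point, and let $s$ be its $\fa$ component there. Then $e^ie^i=\ip{e}{e}=-(s,s)$, so $e^i=0$ and $s=0$. The isotropy algebra of $\fn$ is therefore a space $Z$ of combinations of the $\rho_a$ which are covectors at that point.

Assume that $Z$ has constant dimension $d>0$ on an open set, which we can take to be $K$-invariant. Since $\fn$ commutes with the $\rho_a$, the bundle $Z$ is locally spanned by $\fn$-invariant one-forms $\zeta$. They annihilate $\pi\fn$ and $\pi\tW$, because the $\rho_a$ are orthogonal to $\fn$ and $\tW$. Thus $i_{\pi e}d\zeta=0$ for all $e\in\fn$.

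The common kernel of the $\zeta$ has rank $9+m-d$. It contains $\pi\fn$, which has rank $8+m-d$. So each $d\zeta$ vanishes on this kernel, which is therefore integrable. The kernel is also $K$-invariant and contains $\pi\tW$. This contradicts (H), and so $d=0$ on a dense open set.

On this set the orbits of $\fn$ have codimension one. There are coordinates $(x^i,z_a,t)$ in which
\begin{equation}
\pi E_i=D_i\equiv\partial_i+\tfrac12(T_ax)^i\partial_{z_a},\qquad \pi\rho_a=\partial_{z_a}.
\end{equation}
Any curve transverse to the orbits can be taken as the line $x=z=0$. The vector fields $D'_i=\partial_i-\frac12(T_ax)^i\partial_{z_a}$ and $\partial_{z_a}$ commute with $\pi\fn$. We call their flows translations, and we are free to make $t$-dependent translations of the coordinates.

In any such coordinates, an automorphism of $\E(P)$ brings $\fn$ to the form
\begin{equation}\label{nform}
E_i=D_i+dx^i,\qquad \rho_a=\partial_{z_a}.
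\end{equation}
To show this, note that the $\fa$ components of the sections in $\fn$ define a flat connection along the orbits. A gauge transformation removes them. The resulting sections have the same vector parts and pairings as \eqref{nform}, so the two sets are related by a two-form $\beta$. They also have the same brackets, so $d\beta$ vanishes whenever two of its arguments are tangent to the orbits. As the orbits have codimension one, $d\beta=0$, and $\beta$ acts as an automorphism.

It remains to find the $\xi_a$. The sections
\begin{equation}
\xi^0_a=J_a+2dz_a,\qquad J_a=-(T_ax)^i\partial_i+2\varepsilon_{abc}z_c\,\partial_{z_b},
\end{equation}
together with \eqref{nform}, satisfy all the relations \eqref{g}. So $\xi_a-\xi_a^0$ commutes with $\fn$ and is orthogonal to it. An $\fn$-invariant frame of $\fn^\perp$ consists of $E'_i=D'_i-dx^i$, $\rho_a$, $\partial_t$, $dt$ and a basis of $\fa$. Therefore
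\begin{equation}\label{xi}
\xi_a=\xi^0_a+p_a^iE'_i+\lambda_{ab}\rho_b+\tau_a\partial_t+\nu_a\,dt+s_a,
\end{equation}
where $p,\lambda,\tau,\nu$ and $s_a\in\fa$ depend only on $t$. The density is $\fn$-invariant, so it is $d^8x\,d^mz\,dt$ times a function of $t$.

\section{$N=8$ backgrounds}\label{eight}

Let $\ell=8$. Then $K$ is trivial, $P=Q$ and $[e_i,e_j]=f_{ijk}e_k$. As in \eqref{wf}, the identity \eqref{jacobi} gives $\pi w(f)=0$. So the $f_{ijk}$ are the structure constants of a metric Lie algebra. Applied to one Killing spinor, \eqref{R2} shows that the $q_i=\dv e_i$ are constant as well. Taking the divergence of $[e_i,e_j]$ gives $f_{ijk}q_k=0$.

The Clifford elements $\hat q=q_i\Gamma^i$ and $\hat f=\frac16f_{ijk}\Gamma^{ijk}$ therefore anticommute. The Jacobi identity gives $\hat f^2=-|f|^2$, where $|f|^2=\frac16f_{ijk}f_{ijk}$. Squaring the operator in \eqref{R2} yields $|q|=|f|$.

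Suppose that $q\neq0$. Then $|q|^{-2}\hat q\hat f$ is an involution which fixes every Killing spinor. It is a four-form in the Clifford algebra, so it is traceless on the positive chirality spinors. Its fixed space has dimension four, whereas there are at least five Killing spinors. Hence $q=f=0$, and \emph{all eight parallel spinors are Killing}.

The derivation of \eqref{nform} applies with $m=0$ and gives $e_i=\partial_i+dx^i$. Reparametrise $t$ to a coordinate $v$ with $\mu_Q=d^8x\,dv$. Comparing with \eqref{Vdata}, we obtain family I.

\section{$N=6$ backgrounds}

Let $K=U(1)$, and drop the index $a$. Near each point of a dense open set, the function $\tau$ in \eqref{xi} either has no zeros or vanishes identically.

\subsection{The Heisenberg family}

If $\tau\neq0$, then $\pi\xi$ is transverse to the orbits of $\fn$. Choose the line $x=z=0$ to be an integral curve of $\pi\xi$ with parameter $t$, and restore the form \eqref{nform}. Then $p=\lambda=0$ and $\tau=1$. A $t$-dependent gauge transformation leaves $\fn$ unchanged and removes $s$. The condition $\ip{\xi}{\xi}=0$ then gives $\nu=0$, so
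\begin{equation}\label{xiII}
\xi=J+\partial_t+2dz.
\end{equation}
Since $\dv\xi=0$, the density is a constant multiple of $d^8x\,dz\,dt$. The constant can be absorbed by rescaling $u$.

Take the slice $t=0$ and put $v=z$. Then $Q$ is locally the Heisenberg group, and $V$ is spanned by $e_i=D_i+dx^i$. Thus
\begin{equation}
\sigma=dv-\tfrac12(Tx)\cdot dx,\qquad \gamma=dx^idx^i,\qquad B_0=A_0=\Phi_0=0.
\end{equation}
This is family II. It is the only family with $\sigma\wedge d\sigma\neq0$.

\subsection{The Melvin family}

Now let $\tau=0$. The $x$ component of $\pi\xi$ is $p-Tx$, so a $t$-dependent translation sets $p=0$. The condition $\ip{\xi}{\xi}=0$ gives $2\lambda=|s|^2$, where $|s|^2=(s,s)$. A shift of $z$ by a function of $t$ removes $\nu$. Reparametrising $t$ to $v$ so that the density is $d^8x\,dz\,dv$, we find
\begin{equation}\label{xiIII}
\xi=J+\tfrac12|s|^2\partial_z+2dz+s,
\end{equation}
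where $s=s(v)$ is an arbitrary curve in $\fa$.

We carry out the reduction in a form which also covers the next section. Put $r=|x|$ and
\begin{equation}
\alpha^\pm_a=2dz_a\mp(T_ax)\cdot dx,\qquad
\Lambda_{ab}=\alpha^+_a(\pi\xi_b)=(r^2+|s|^2)\,\delta_{ab}-4\varepsilon_{abc}z_c.
\end{equation}
The forms $\alpha^+_a$ annihilate the $D_i$. A vector $Y$ tangent to the slice with $dv(Y)=0$ is thus $Y^iD_i+\phi_a\pi\xi_a$, where
\begin{equation}
\phi=\Lambda^{-1}\alpha^+(Y),\qquad Y^i=dx^i(Y)+\phi_a(T_ax)^i.
\end{equation}
The corresponding element of $V$ is $Y^iE_i+\phi_a\xi_a$. Reading off its components gives $\sigma=dv$ and
\begin{equation}\label{reduce}
A_0=s\,\Lambda^{-1}\alpha^+,\qquad C_0=dx^i\otimes dx^i+(\Lambda^{-1}\alpha^+)_a\otimes\alpha^-_a.
\end{equation}

For $r>0$, use a slice defined by a local section of the Hopf fibration $S^7\to\mathbb{CP}^3$. Let $\theta=r^{-2}(Tx)\cdot dx$, so that $dx^idx^i=dr^2+r^2(g_{FS}+\theta^2)$ with $g_{FS}$ the Fubini--Study metric. Then $\mu_Q=r^7dr\,dz\,dv\,{\rm vol}_{FS}$. Up to a constant rescaling of $v$, \eqref{reduce} and \eqref{Vdata} give
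\begin{equation}\label{III}
\begin{gathered}
\gamma=dr^2+r^2g_{FS}+\frac{r^2}{\Lambda^2}\big(2dz+|s|^2\theta\big)^2,\qquad e^{-2\Phi_0}=\Lambda=r^2+|s(v)|^2,\\
B_0=\frac{2r^2}{\Lambda}\,dz\wedge\theta,\qquad A_0=\frac{2dz-r^2\theta}{\Lambda}\,s(v).
\end{gathered}
\end{equation}
This is family III. For $s=0$ it is the T-dual of $\R^8$ along the Hopf circles. For constant $s\neq0$ it is a Melvin flux tube, and it extends smoothly over $\R^8$.

\section{$N=5$ backgrounds}

Let $K=SU(2)$. The vector fields $\tau_a\partial_t$ in \eqref{xi} define an action of $\mathfrak{su}(2)$ on an interval. This action is trivial, because $\mathfrak{su}(2)$ has no subalgebra of codimension one.

For each $t$, the $\pi\xi_a$ are then affine vector fields in $(x,z)$, and they extend to an affine action of $SU(2)$ on $\R^8\oplus\R^3$. Such an action has a fixed point. The fixed point is unique, because neither $\R^8$ nor $\R^3$ contains an invariant vector, and so it depends smoothly on $t$.

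Translate the fixed point to the origin and restore \eqref{nform}. Then $p=\lambda=0$. The condition $\ip{\xi_a}{\xi_a}=0$ gives $s_a=0$. Finally, $[\xi_a,\xi_b]=2\varepsilon_{abc}\xi^0_c$ gives $\nu_a=0$. Therefore
\begin{equation}\label{xiIV}
\xi_a=J_a+2dz_a,
\end{equation}
and we again choose $v$ so that the density is $d^8x\,d^3z\,dv$. No free parameter is left.

The reduced fields are given by \eqref{reduce} with $s=0$. Use a local section of $S^7\to\mathbb{HP}^1$ as the slice. Put
\begin{equation}
\theta_a=r^{-2}(T_ax)\cdot dx,\qquad {\cal F}_a=d\theta_a-\varepsilon_{abc}\theta_b\wedge\theta_c,\qquad
{\cal D}z_a=dz_a-2\varepsilon_{abc}\theta_bz_c.
\end{equation}
Then $dx^idx^i=dr^2+r^2(g_H+\theta_a\theta_a)$, where $g_H$ is the metric of $\mathbb{HP}^1$. One also has $\alpha^+=2{\cal D}z-\Lambda\theta$ and $\alpha^-=2{\cal D}z+\Lambda^T\theta$. Substitution gives
\begin{equation}
C_0=dr^2+r^2g_H+4(\Lambda^{-1}{\cal D}z)_a\otimes{\cal D}z_a-2z_a{\cal F}_a+2\,d(z_a\theta_a).
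\end{equation}
The last term is a gauge transformation of $B_0$.

Write $z_a=\frac14\zeta\,\hat z_a$ with $\hat z$ a unit vector. The matrix $\Lambda^{-1}$ acts as $r^{-2}$ along $\hat z$, and as $(r^2-\zeta\,\hat z\times)/(r^4+\zeta^2)$ on the orthogonal plane. Define
\begin{equation}
g_V=\tfrac14{\cal D}\hat z_a{\cal D}\hat z_a,\qquad
\omega_H=\tfrac12\hat z_a{\cal F}_a,\qquad
\omega_V=\tfrac18\varepsilon_{abc}\hat z_a\,{\cal D}\hat z_b\wedge{\cal D}\hat z_c.
\end{equation}
Thus $g_H+g_V$ is the Fubini--Study metric of the twistor space $\mathbb{CP}^3\to\mathbb{HP}^1$, and $\omega_H+\omega_V$ is its K\"ahler form. The reduced density is proportional to $r^7\zeta^2\,dr\,d\zeta\,dv\,{\rm vol}_{FS}$. We obtain $A_0=0$ and
\begin{equation}\label{IV}
\begin{gathered}
\gamma=dr^2+\frac{d\zeta^2}{4r^2}+r^2\Big(g_H+\frac{\zeta^2}{r^4+\zeta^2}\,g_V\Big),\\
B_0=-\zeta\Big(\omega_H+\frac{\zeta^2}{r^4+\zeta^2}\,\omega_V\Big),\qquad e^{-2\Phi_0}=r^2(r^4+\zeta^2).
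\end{gathered}
\end{equation}
This is family IV. As a check, the dilaton and Einstein equations require that $\nabla^2e^{-2\Phi_0}=\frac16e^{-2\Phi_0}H_{ijk}H^{ijk}$ for $H=dB_0$. For \eqref{IV}, both sides equal $60r^4+12\zeta^2$.

Together with section \ref{rebuild}, this proves that every configuration in (A) has the stated local form.

\section{The number of supersymmetries}

\subsection{Killing spinors of the four families}\label{count}

Family I solves \eqref{R1} and \eqref{R2} for all eight spinors. For the other families, the sections \eqref{nform}, together with \eqref{xiII}, \eqref{xiIII} or \eqref{xiIV}, satisfy \eqref{g} and preserve the density. The bundle $\tW=\fg^\perp$ lifts $W$ and obeys \eqref{horiz}. Also $f_{ijk}=\dv E_i=0$. By section \ref{hol}, every $K$-invariant positive chirality spinor solves \eqref{R1} and \eqref{R2}.

In all three cases $\tW$ contains $E'_i$ and $\partial_t$. The vector fields $D'_i$ and $\partial_t$, together with their commutators, span $TP$. A $D$-parallel spinor on $Q$, of either chirality, is therefore a $K$-invariant constant. This gives the column $N_X$ of table 1.

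To count all Killing spinors, let $\kappa=g(X,\cdot)=h^{-1}\sigma$. The section $w=e_+-2\kappa$ lies in $V_-$, and
\begin{equation}\label{rot}
\ip{D_we_i}{e_j}=\ip{[e_+,e_i]}{e_j}+(d\kappa)_{ij}.
\end{equation}
In families III and IV one has $(d\kappa)_{ij}=0$. So every parallel $Spin(8)$ spinor is invariant under $e_+$ and descends to $Q$. The class of a Killing spinor modulo $\ker\Gamma^-$ is such a spinor, of negative chirality. It vanishes, because $K$ fixes no spinor of that chirality. Thus $N=N_X$ in these two families, which completes the proof of (A).

Every family contains backgrounds. Indeed, $y=\partial_v$ solves \eqref{linear}, provided that $s$ is constant in family III. It corresponds to $h=1$ and $n=\chi=0$. In particular, the product of $\R^{1,1}$ with \eqref{IV} is a background with exactly five supersymmetries.

\subsection{Descendants}

To prove (B), take a null configuration with $N\geq5$ and $L\neq16$. A null subspace of the $SU(2)$-invariant spinors has dimension at most four, so ${\cal P}$ is null.

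The section $e_+$ acts on ${\cal P}$. By \eqref{rot}, it acts as a multiple of $(d\kappa)_{ij}\Gamma^{ij}$, which is skew. The spinors in its kernel descend to $Q$. By sections \ref{algebra} and \ref{eight}, they are Killing on a dense set, and so everywhere. Conversely, every Killing spinor is in the kernel. Hence $L-N$ is even.

The only remaining possibility with $N<L$ is $(L,N)=(8,6)$. In that case $(d\kappa)_{ij}$ vanishes nowhere, so the configuration belongs to family II on a dense open set. There
\begin{equation}
\ip{D_{\check w}e_i}{e_j}=\ip{w}{[e_i,e_j]}=\omega_{ij}\ip{w}{\partial_v}.
\end{equation}
Since $L=8$, the connection $D$ is flat on the transverse bundle, and the elements $s+2(s,A)$ of $V_-$ act trivially on it. For these elements $\ip{w}{\partial_v}=(s,\chi)$, so $\chi=0$. The other elements of $V_-$ then give the connection one-form $-h^{-1}(du+n)\,T$.

This one-form is flat only if $h$ is constant and $n$ is closed. After a shift of $u$, we have $n=0$ and $y=h\partial_v$. Now \eqref{Deminus} vanishes, so $D$ is flat on all of $V_+$. This gives $L=16$, a contradiction.

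\subsection{Timelike backgrounds and the list of values}

A null background has $N\leq8$, and $N=7$ is impossible. Indeed, seven Killing spinors determine an eighth unit spinor in $\ker\Gamma^-$ orthogonal to them. It is parallel and invariant under $e_+$, so it is Killing by section \ref{eight}.

Next take a background with $N\geq5$ which is not null. If $L=16$, then $F=0$, $dH=0$ and $\hat\nabla$ is flat. In this case $N\in\{8,10,12,14,16\}$, and all these values occur \cite{fky,gprs}.

Otherwise ${\cal P}$ consists of the eight $SU(2)$-invariant spinors. We give a short argument that $N$ is even, which extends the conclusion of \cite{compact} to non-zero gauge fields. Since $L\neq16$, the curvature of $\hat\nabla$ or $F$ supplies a non-zero element of $\mathfrak{su}(2)$ at some point. Every such element has the same kernel on spinors as the whole algebra. So the parallel spinors of negative chirality are also the $SU(2)$-invariant ones, and they form the dual of ${\cal P}$.

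By (ii), ${\cal A}$ maps ${\cal P}$ into this dual. It thus defines a constant bilinear form on ${\cal P}$, whose kernel is the space of Killing spinors. The $H$ term of this form is skew. The dilaton term is symmetric. It is the contraction of the current with the projection $q$ of $d\Phi$ onto the subspace $\R^{5,1}$ fixed by $SU(2)$.

If $q$ is timelike, null or spacelike, the symmetric part is respectively definite, semi-definite of rank four, or of signature $(4,4)$. In each case an isotropic subspace has dimension at most four. The Killing spinors form an isotropic subspace, so $q=0$. The form is then skew on an eight-dimensional space, and $N$ is $6$ or $8$.

This proves that $N$ belongs to the list \eqref{spectrum}. It remains to realise the values $N\leq6$. The product of the Schwarzschild solution with $\R^6$ has $N=0$. Products of $\R^{1,1}$ with eight-manifolds of holonomy $Spin(7)$, $SU(4)$, $Sp(2)$ and $SU(2)\times SU(2)$ have $N=1,2,3,4$. Families IV and III have $N=5$ and $N=6$. This completes the proof of (C).

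\section{Conclusions}

We have found the general local form, on a dense open set, of the null heterotic configurations with more than four supersymmetries. The Bianchi identity makes their transverse geometry rigid, apart from the Melvin parameter $s(v)$. All other freedom lies in a section $y$ which obeys a linear equation. The hypothesis $N=L$ of \cite{glp} holds automatically in this range unless the connection is flat. Five supersymmetries occur, and seven do not.

We have not described how different families can meet outside the dense set, and we have not included curvature squared corrections. Positivity of $(\cdot,\cdot)$ is needed for the normal forms, but it is not used in the proof that $N$ belongs to \eqref{spectrum}. That restriction therefore persists if the ${\rm tr}\,R\wedge R$ term of the anomaly is included through an instanton connection on the tangent bundle, treated as a gauge field. It would be of interest to find the additional transverse geometries which this term allows.

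\appendix
\section{Wedge products with $\omega_a$}

First, \emph{$\phi_a\wedge\omega_a=0$ implies that $\phi_a=0$}. Given $Y$, choose a unit vector $Y'$ orthogonal to $Y$ and to all the $T_aY$. This is possible in eight dimensions. The value of $\phi_a\wedge\omega_a$ on $(Y,Y',T_bY')$ is $\phi_b(Y)$.

Second, \emph{a $K$-invariant $U\in\fk\otimes\Lambda^2$ with $\omega_a\wedge U_a=0$ vanishes}. For $U(1)$, this is the injectivity of $\omega\wedge:\Lambda^2\to\Lambda^4$ in eight dimensions.

For $SU(2)$, the algebra ${\rm End}(\R^8)$ is the tensor product of the commutant of the $T_a$ with the span of $1,T_1,T_2,T_3$. Invariance and skewness therefore give $U_a=\omega_a(G\,\cdot,\cdot)$, where $G$ is symmetric and commutes with the $T_a$. Let $Y$ be a unit eigenvector of $G$ with eigenvalue $c$. The value of $\omega_a\wedge U_a$ on $(Y,T_1Y,T_2Y,T_3Y)$ is $6c$. Hence $G=0$.

\end{document}
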